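\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Graff}{{\rm Graff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
    {\renewcommand\theinnertheorem{#1}\innertheorem}
    {\endinnertheorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Periodic and stationary projective metrics]{All Periodic and Stationary Solutions of Hilbert's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
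All continuous, possibly asymmetric, periodic metrics on $\R^n$ that are additive along line segments are determined. Each is the sum of a translation-invariant term, an exact term, and a series of one-dimensional pseudometrics pulled back by integer linear forms. The same description, with arbitrary linear forms, holds almost surely for every stationary random metric of this kind, with no assumption of smoothness, ergodicity, or integrability. For $C^1$ Finsler metrics the series vanishes.
\end{abstract}
\maketitle

\begin{flushright}
\begin{small}
\parbox{4in}{{\sl In how far are the assertions which we can make in the case of differentiable functions true under proper modifications without this assumption?}} \\
--- D. Hilbert
\end{small}
\end{flushright}

\section{Introduction}

Hilbert's fourth problem concerns {\sl projective metrics}: continuous, not necessarily symmetric distance functions on $\R^n$ $(n\geq 2)$ such that $d(x,y)+d(y,z)=d(x,z)$ whenever $y$ lies on the segment $xz$. In~\cite{AB}, \'Alvarez Paiva and Barbosa Gomes asked which of them are invariant under a crystallographic group. By Bieberbach's theorem, such a metric is {\sl periodic} in suitable affine coordinates, that is, invariant under $\Z^n$. The main theorem of~\cite{AB} says that if it also comes from a $C^2$ Finsler metric, then
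$$
d(x,y)=\|y-x\|+f(y)-f(x)
$$
for a possibly asymmetric norm and a function $f$. We call such metrics {\sl trivial}.

Without smoothness there are other solutions. Busemann~\cite[p.~221]{Busemann} obtained one by adding $|g(y_2)-g(x_2)|$, with $g(t)=7t+\sin 2\pi t$, to the Euclidean distance of the plane. The continuous case was left open in~\cite{AB}, where it is suggested that nontrivial examples exist even among $C^1$ Finsler metrics.

We solve the problem in the generality in which it was posed: terms like Busemann's account for everything. Let $\mathcal K$ contain one vector from each pair $\pm k$ of primitive integer vectors. A function is {\sl sublinear} if it is convex and positively homogeneous of degree one. A nondecreasing function $g:\R\to\R$ is {\sl reduced} if there is no $c>0$ for which $g(t)-ct$ is still nondecreasing.

\begin{maintheorem}{I}\label{periodic}
A possibly asymmetric metric $d$ on $\R^n$ is projective and periodic if and only if
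\begin{equation}\label{periodic-formula}
d(x,y)=N(y-x)+f(y)-f(x)+\sum_{k\in\mathcal K}|g_k(k\cdot y)-g_k(k\cdot x)| ,
\end{equation}
where $N$ is sublinear, $f$ is continuous and periodic, and the $g_k:\R\to\R$ are continuous nondecreasing functions with
$$
g_k(t+1)=g_k(t)+c_k \quad\text{and}\quad \sum_{k\in\mathcal K}c_k|k|<\infty .
$$
The $g_k$ can be taken to be reduced. In that case $N$ is unique, and $f$ and the $g_k$ are unique up to additive constants.
\end{maintheorem}

Any choice of data in~\eqref{periodic-formula} satisfies all the axioms of a periodic projective metric, except possibly positivity. Uniqueness then gives the classification for every crystallographic group (Corollary~\ref{crystallographic}). For $n\geq3$ general projective metrics require signed measures, or even distributions, on the space of hyperplanes~\cite{Szabo}. In the periodic case, apart from the exact term, these complications and all asymmetry are confined to the single function $N$.

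The lattice turns out to be needed only to make the directions rational. A random metric, meaning a random element of $C(\R^n\times\R^n)$, is {\sl stationary} if its law is invariant under translations. A periodic metric translated by a uniform point of the torus is stationary. Quasi-periodic metrics, almost periodic metrics, and metrics built on repetitive tilings or homogeneous point processes give further examples.

\begin{maintheorem}{II}\label{stationary}
Every stationary random projective metric on $\R^n$ is almost surely of the form
\begin{equation}\label{formula}
d(x,y)=N(y-x)+f(y)-f(x)+\sum_{\xi\in\Xi}|g_\xi(\xi\cdot y)-g_\xi(\xi\cdot x)| ,
\end{equation}
where $N$ is sublinear, $f$ is continuous, $\Xi$ is a countable set of pairwise nonparallel unit vectors, and the $g_\xi$ are continuous nondecreasing functions with $\sum_\xi (g_\xi(R)-g_\xi(-R))<\infty$ for all $R>0$.
\end{maintheorem}

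No moment of $d$ is assumed to be finite, and the set $\Xi$ may itself be random. Each nonzero term of the series puts a crease in the infinitesimal unit balls, so one derivative in the velocities is enough for rigidity.

\begin{maintheorem}{III}\label{rigidity}
Consider projective metrics derived from a continuous Finsler metric $F$ such that each $F(x,\cdot)$ is differentiable away from the origin. Every periodic metric of this kind is trivial, and every stationary random one is almost surely trivial.
\end{maintheorem}

Thus the $C^1$ examples anticipated in~\cite{AB} do not exist, even among almost periodic metrics (Corollary~\ref{recurrent}). With no smoothness at all, we can tell exactly when rigidity is forced by the {\sl stable norm} $\lim_{t\to\infty}d(0,tv)/t$.

\begin{maintheorem}{IV}\label{stable}
A possibly asymmetric norm is the stable norm of a nontrivial periodic projective metric if and only if $v\mapsto\|v\|-c|k\cdot v|$ is convex for some $k\in\mathcal K$ and some $c>0$.
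\end{maintheorem}

In Section~\ref{background} we review earlier work and attach a matrix-valued measure to every projective metric. Section~\ref{Busemann-type} shows how to recognize the form~\eqref{formula} from this measure, and Theorem~\ref{periodic} follows in Section~\ref{periodic-case}. Section~\ref{hyperplanes} provides a substitute for Fourier series in the stationary case. The remaining theorems are proved in Section~\ref{applications}.

\section{Background on projective metrics}\label{background}

Busemann's way of producing projective metrics is to fix a measure on the manifold $\Graff$ of affine hyperplanes and to let $d(x,y)$ be the measure of those that meet the segment $xy$. In the plane this yields all symmetric projective metrics~\cite{Alexander,Ambartzumian,Pogorelov}. It does not suffice in higher dimensions~\cite{Pogorelov,Szabo}, and it yields no asymmetric metrics.

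For this reason the proof in~\cite{AB} works with Hamel's equations~\cite{Hamel} and with the second derivatives of the Finsler metric in the velocities. It treats the plane first, using that the integer translates of an irrational line are dense among its parallels, and then raises the dimension by convex geometry. Continuity of the second derivatives is what allows the rational directions to be ignored. We keep the same object but regard it as a measure, which makes sense for every projective metric. The smoothing below follows an idea of Pogorelov~\cite{Pogorelov}.

\begin{definition}
A {\sl projective premetric} is a continuous function $d:\R^n\times\R^n\to\R$ such that $d(x,z)\leq d(x,y)+d(y,z)$, with equality when $y$ lies on the segment $xz$.
\end{definition}

Test functions are smooth and compactly supported. For a test function $\phi$ on $\R^n$, put $\phi_x=\phi(\cdot-x)$ and
$$
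d^\phi(x,y)=\int\phi(z)\,d(x+z,y+z)\,dz .
$$

\begin{lemma}\label{smoothing}
Let $d$ be a projective premetric. Then $F_\phi(v)=\lim_{t\downarrow0}d^\phi(0,tv)/t$ exists and equals
\begin{equation}\label{F}
\int\phi(z)\,d(z,z+v)\,dz+\int_0^1\!\!\int v\cdot\nabla\phi(z)\,d(z,z+sv)\,dz\,ds .
\end{equation}
It is sublinear in $v$ if $\phi\geq0$. The function $L(x,v)=F_{\phi_x}(v)$ satisfies
\begin{equation}\label{length}
d^\phi(x,y)=\int_0^1L(x+t(y-x),y-x)\,dt
\end{equation}
and, in the sense of distributions, Hamel's equations
$\partial_{x_i}\partial_{v_j}L=\partial_{x_j}\partial_{v_i}L$.
\end{lemma}

\begin{proof}
The function $G(x,v)=d^\phi(x,x+v)=\int\phi_x(z)\,d(z,z+v)\,dz$ is smooth in $x$, and its $x$-derivatives are continuous in $(x,v)$. Additivity gives $G(x,tv)+G(x+tv,sv)=G(x,(s+t)v)$ for $s,t\geq0$. Integrating in $s$, we get
$$
G(x,tv)=\int_t^{t+1}G(x,sv)\,ds-\int_0^1G(x+tv,sv)\,ds .
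$$
Hence $t\mapsto G(x,tv)$ is $C^1$ on $[0,\infty)$, and its derivative at $0$ is~\eqref{F} with $\phi_x$ in place of $\phi$. By additivity its derivative at $t$ is $L(x+tv,v)$, which proves~\eqref{length}. Note that $L$ is positively homogeneous in $v$ and has the same regularity as $G$.

Every test function is a difference of nonnegative ones, so from now on let $\phi\geq0$. Then $d^\phi$ satisfies the triangle inequality. Applying it to $0$, $tv$, $tv+tw$ and letting $t\downarrow0$ shows that $F_\phi$ is sublinear. Applying it to inscribed polygons shows that segments minimize the integral of $L$ among $C^1$ curves with the same endpoints. They therefore also minimize the integral of
$$
L'(x,v)=\int_{GL_n(\R)}L(Ax,Av)\,\kappa(A)\,dA ,
$$
where $dA$ is Haar measure and $\kappa\geq0$ is a test function. This Lagrangian is smooth for $v\neq0$: near $v_0\neq0$ choose invertible matrices $B(v)$, smooth in $v$, with $B(v)v_0=v$, and substitute $AB(v)^{-1}$ for $A$. Its Euler--Lagrange equations along lines read $\sum_k v_k\partial_{x_k}\partial_{v_i}L'=\partial_{x_i}L'$. Differentiating in $v_j$ and antisymmetrizing in $i,j$ gives Hamel's equations for $L'$.

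As $\kappa$ concentrates at the identity, we obtain the equations for $L$ on $v\neq0$. They extend across $v=0$ because both sides are locally bounded functions. Indeed, $\partial_{x_i}L=-F_{(\partial_i\phi)_x}$ is a difference of two continuous functions that are convex in $v$.
\end{proof}

Formula~\eqref{F} defines a distribution $F$ on $\R^n\times\R^n$ with $F(\phi\otimes\psi)=\int F_\phi\,\psi\,dv$. Suppose that $d$ is the distance derived from a continuous Finsler metric, that is, from a continuous field of possibly asymmetric norms. Then $d(x,x+tv)/t$ converges locally uniformly to this Finsler metric, which therefore equals $F$.

\begin{definition}
The {\sl Hessian measure} of a projective premetric is the matrix $H=(\partial_{v_i}\partial_{v_j}F)$.
\end{definition}

\begin{lemma}\label{Hessian}
$H$ is a Radon measure on $\R^n\times\R^n$ with values in the positive semidefinite matrices, and
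$$
{\rm (a)}\ \ Hv=0,\qquad
{\rm (b)}\ \ \partial_{x_k}H_{ij}=\partial_{x_i}H_{kj},\qquad
{\rm (c)}\ \ \partial_{v_k}H_{ij}=\partial_{v_i}H_{kj}.
$$
\end{lemma}

\begin{proof}
Let $w\in\R^n$. By convexity of the $F_\phi$, the distribution $w^THw$ is nonnegative on products of nonnegative test functions. Its convolutions with product mollifiers are thus nonnegative, so it is a positive measure. Identity (a) is the derivative of Euler's relation $v\cdot\nabla_vF=F$, identity (b) is the derivative of Hamel's equations, and (c) holds for any Hessian.
\end{proof}

We write $H\geq0$ for positive semidefiniteness. A measure on $\R^n\times\R^n$ will be called {\sl invariant} if it is preserved by all translations of the variable $x$, so that it has the form $dx\otimes B$.

\section{Metrics of Busemann type}\label{Busemann-type}

\begin{definition}
A function $d$ is of {\sl Busemann type} if it has the form~\eqref{formula} with data as in Theorem~\ref{stationary}. The terms of the series are its {\sl ridges}. The representation is {\sl reduced} if all the $g_\xi$ are reduced.
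\end{definition}

The series converges locally uniformly, so such a function is a projective premetric. Let us compute its Hessian measure. For a unit vector $\xi$, let $\sigma_\xi$ be Lebesgue measure on $\xi^\perp$, regarded as a measure on $\R^n$. For a Radon measure $a$ on $\R$, define a measure $\xi^*a$ on $\R^n$ by
$$
\xi^*a(\phi)=\int_\R\Big(\int_{\xi\cdot x=t}\phi\Big)\,a(dt).
$$
These are exactly the Radon measures preserved by the translations in $\xi^\perp$.

Let $g$ be nondecreasing, with Stieltjes measure $a$. Smoothing $|g(\xi\cdot y)-g(\xi\cdot x)|$ by $\phi\geq0$ replaces $g$ by a smooth function whose derivative at $\xi\cdot x$ is $\xi^*a(\phi_x)$. Thus, if $a_\xi=dg_\xi$, the premetric~\eqref{formula} has
\begin{align}
F_\phi(v)&=N(v)\int\phi-\int f\,v\cdot\nabla\phi+\sum_{\xi}\xi^*a_\xi(\phi)\,|\xi\cdot v| ,\label{F-ridge}\\
H&=dx\otimes\nabla^2N+2\sum_\xi \xi\xi^T\,(\xi^*a_\xi)\otimes\sigma_\xi .\label{H-ridge}
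\end{align}

\begin{lemma}\label{uniqueness}
Two reduced representations of the same premetric have the same nonzero ridges.
\end{lemma}

\begin{proof}
Replacing $(\xi,g(t))$ by $(-\xi,-g(-t))$ does not change a ridge, so after adding zero ridges we may assume that both use the same set $\Xi$. If $\zeta$ is not parallel to $\xi$, then $\sigma_\zeta(\xi^\perp)=0$. By~\eqref{H-ridge}, the restriction of $H$ to $\R^n\times\xi^\perp$ therefore determines $a_\xi$ up to a multiple of Lebesgue measure. Two reduced choices cannot differ by a nonzero multiple.
\end{proof}

Both classification theorems rest on the following converse of~\eqref{H-ridge}. The $a_\xi$ are not assumed to be positive or summable; this comes out of the triangle inequality.

\begin{proposition}\label{recognition}
Let $d$ be a projective premetric and $\Xi$ a countable set of pairwise nonparallel unit vectors. Suppose that $H=H^0+\sum_{\xi\in\Xi}H^\xi$, where all terms are positive semidefinite, $H^0$ is invariant, and
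$$
H^\xi=dx\otimes B_\xi+2\,\xi\xi^T\,(\xi^*a_\xi)\otimes\sigma_\xi
$$
for a matrix-valued Radon measure $B_\xi$ and a signed Radon measure $a_\xi$. Then $d$ has a reduced representation~\eqref{formula} in which $dg_\xi-a_\xi$ is a multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
In this proof $\phi$ ranges over nonnegative test functions of integral one. For each of them, $B_\xi+2\,\xi^*a_\xi(\phi)\,\xi\xi^T\sigma_\xi\geq0$. Hence $m_\xi=\inf_\phi\xi^*a_\xi(\phi)$ is finite, and $B_\xi+2m_\xi\,\xi\xi^T\sigma_\xi\geq0$. Replace $B_\xi$ by this measure and $a_\xi$ by $a_\xi-m_\xi\,dt$. Now $a_\xi$ is the Stieltjes measure of a reduced nondecreasing function $g_\xi$, and
$$
H=dx\otimes B+2\sum_\xi\xi\xi^T\,(\xi^*a_\xi)\otimes\sigma_\xi \quad\text{with } B\geq0 .
$$
Since $H$ is locally finite, $\sum_\xi a_\xi([-R,R])<\infty$ for every $R$.

The function $N_\phi(v)=F_\phi(v)-\sum_\xi\xi^*a_\xi(\phi)|\xi\cdot v|$ is continuous and positively homogeneous, and its Hessian is $B$. So each $N_\phi$ is sublinear, and any two of them differ by a linear function. Fix one and call it $N$. For every $\phi$ we then have
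$$
F_{\phi_x}(v)=N(v)+\beta(x)\cdot v+\sum_\xi\xi^*a_\xi(\phi_x)\,|\xi\cdot v|
$$
with $\beta$ continuous. The left side, $N$, and the terms of the series all satisfy Hamel's equations. Therefore $\beta$ is closed in the sense of distributions, and it is the gradient of a $C^1$ function $f_\phi$. If $r(x,y)$ denotes the series in~\eqref{formula}, integration along segments gives
\begin{equation}\label{smoothed}
d^\phi(x,y)=N(y-x)+f_\phi(y)-f_\phi(x)+r^\phi(x,y).
\end{equation}

Take $x=(t-\delta)\xi$ and $y=(t+\delta)\xi$, with $\phi$ supported in the open ball of radius $\delta$ about the origin. Since $N(v)+N(-v)\geq0$, equation~\eqref{smoothed} gives $2a_\xi(\{t\})\leq d^\phi(x,y)+d^\phi(y,x)$. The right side tends to zero with $\delta$. Thus every $g_\xi$ is continuous, and so is $r$.

Finally, let $e(x,y)=d(x,y)-N(y-x)-r(x,y)$. This function is continuous, and $e^\phi(x,y)=e^\phi(0,y)-e^\phi(0,x)$ by~\eqref{smoothed}. Letting $\phi$ concentrate at the origin, we obtain~\eqref{formula} with $f=e(0,\cdot)$.
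\end{proof}

\section{Periodic case}\label{periodic-case}

The Hessian measure of a periodic premetric descends to $(\R^n/\Z^n)\times\R^n$. Its Fourier coefficients are the matrix-valued measures given on bounded Borel sets $A\subset\R^n$ by
$$
\widehat H_m(A)=\int_{(\R^n/\Z^n)\times A}e^{-2\pi i\,m\cdot x}\,dH \qquad (m\in\Z^n).
$$

\begin{lemma}\label{Fourier}
If $m\neq0$ and $\xi=m/|m|$, then $\widehat H_m=2b_m\,\xi\xi^T\sigma_\xi$ for a complex number $b_m$.
\end{lemma}

\begin{proof}
Write $M=\widehat H_m$. Lemma~\ref{Hessian}(b) gives $m_kM_{ij}=m_iM_{kj}$, so $Mw=0$ for all $w\in\xi^\perp$. Since $M$ is symmetric, $M=\xi\xi^T\tr M$. By (a), $\tr M$ is carried by $\xi^\perp$. By (c), $\sum_kw_k\partial_{v_k}M_{ij}=\partial_{v_i}(Mw)_j=0$ for $w\in\xi^\perp$. So $\tr M$ is a translation-invariant measure on $\xi^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $d$ be projective and periodic, and put $\Xi=\{k/|k|:k\in\mathcal K\}$. For $\xi\in\Xi$, let $A_\xi$ consist of the points of $\xi^\perp$ that lie in no other $\zeta^\perp$ with $\zeta\in\Xi$. These sets are disjoint, and $A_\xi$ carries $\sigma_\xi$. Let $H^\xi$ be the restriction of $H$ to $\R^n\times A_\xi$, and let $H^0$ be its restriction to the remaining set.

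By Lemma~\ref{Fourier}, all Fourier coefficients of $H^0$ with $m\neq0$ vanish, so $H^0$ is invariant. For $m\neq0$, the coefficient of $H^\xi$ is $2b_m\,\xi\xi^T\sigma_\xi$ if $m$ is parallel to $\xi$, and zero otherwise. Choose a bounded Borel set $A\subset A_\xi$ with $\sigma_\xi(A)=1$. The periodic measure $\frac12\tr H(\cdot\times A)$ has its spectrum in $\R\xi$, so it equals $\xi^*a_\xi$ for some $a_\xi$. Its coefficient at a nonzero $m\in\R\xi$ is $b_m$. Hence $H^\xi-2\,\xi\xi^T(\xi^*a_\xi)\otimes\sigma_\xi$ is invariant, and Proposition~\ref{recognition} gives a reduced representation~\eqref{formula}.

For $\xi=k/|k|$ the measure $dg_\xi$ has period $1/|k|$. So $g_k(t)=g_\xi(t/|k|)$ satisfies $g_k(t+1)=g_k(t)+c_k$ for some $c_k\geq0$. The number $g_\xi(R)-g_\xi(-R)$ differs from $2R|k|c_k$ by at most $c_k$, so the summability condition of Theorem~\ref{stationary} is equivalent to $\sum c_k|k|<\infty$. This also proves that~\eqref{periodic-formula} always defines a periodic projective premetric.

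Since $d$ and the ridges are periodic, $f(x+m)-f(x)$ is independent of $x$ for $m\in\Z^n$, and hence additive in $m$. So $f$ is a periodic function plus a linear one, and we move the linear part into $N$.

The reduced ridges are unique by Lemma~\ref{uniqueness}. They determine $N(y-x)+f(y)-f(x)$. As $f$ is bounded, this determines $N$, and then $f$ up to a constant.
\end{proof}

\begin{corollary}\label{crystallographic}
Let $\Gamma$ be a crystallographic group, in affine coordinates in which its translation lattice is $\Z^n$. A metric with reduced representation~\eqref{periodic-formula} is $\Gamma$-invariant if and only if $\Gamma$ preserves $f$ and permutes the nonzero ridges, and the linear parts of its elements preserve $N$. The metric is symmetric if and only if $N$ is even and $f$ is constant.
\end{corollary}

\begin{proof}
Composing with $\gamma\in\Gamma$, or exchanging $x$ and $y$, turns a reduced representation into another one. Apply uniqueness, and note that $f\circ\gamma-f$ has mean zero on the torus.
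\end{proof}

\section{Random measures on hyperplanes}\label{hyperplanes}

A signed Radon measure $\mu$ on $\Graff$ charges at most countably many families of parallel hyperplanes. We write $\mu=\mu^c+\sum_\xi\mu^\xi$, where $\mu^\xi$ is the restriction to the hyperplanes with normal $\pm\xi$, and $|\mu^c|$ charges no such family. We also define a measure $\mu^\flat$ on $\R^n$ by $\mu^\flat(\phi)=\int(\int_Y\phi)\,\mu(dY)$. A random measure is {\sl stationary} if translations preserve its law, and {\sl invariant} if they preserve the measure itself.

\begin{proposition}\label{random-hyperplanes}
Let $\mu$ be a stationary random signed Radon measure on $\Graff$.
\begin{enumerate}
\item The measure $\mu^c$ is almost surely invariant.
\item If $\mu^\flat$ is almost surely invariant, then so is $\mu$.
\end{enumerate}
\end{proposition}

Results of type (1), under various hypotheses, go back to Davidson, Krickeberg, Papangelou, and Kallenberg; see~\cite{HK,Kallenberg:1980}. The use of second moment measures, and the picture of lines as freely moving particles~\cite{Kallenberg:1978}, come from that theory. We prove in full the version we need. To avoid moment assumptions, we truncate at time zero and then average over time on a logarithmic scale.

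\subsection{Shifts and shears}
Define the {\sl slope} of a hyperplane with normal $\xi$ as $s(\xi)=-\xi_1/\xi_2$. For almost every orthonormal basis, a given hyperplane has $\xi_2\neq0$, and two given nonparallel hyperplanes have different slopes. By Fubini's theorem we can fix a basis in which, almost surely, this holds for $|\mu|$-almost every hyperplane and for $|\mu|\otimes|\mu|$-almost every nonparallel pair.

Let $S$ be the open hemisphere $\xi_2>0$, and let $(p,\xi)\in\R\times S$ stand for the hyperplane through $pe_2$ with normal $\xi$. It meets the $(x_1,x_2)$-plane in the line $x_2=p+s(\xi)x_1$. Translations along $e_2$ act by {\sl shifts} of $p$. Translation by $-te_1$ acts by the {\sl shear} $(p,\xi)\mapsto(p+ts(\xi),\xi)$, and we write $\nu_t$ for the image of a measure $\nu$ under this shear. A shift-invariant measure has the form $dp\otimes\lambda$, and so it is preserved by all translations.

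For $0<\eps\leq1$, let $T_\eps$ be a random time, independent of everything else, with density $w_\eps(t)=\eps(1+t)^{-1-\eps}$ on $[0,\infty)$. Note that $T_\eps\to\infty$ in probability as $\eps\to0$.

\begin{lemma}\label{logarithmic}
Let $\nu$ be a random positive Radon measure on $\R\times S$, not almost surely zero, whose law is shift-invariant. There are a compact set $S_0\subset S$ and a random measure $\eta$ on $\R\times S_0$, with $0\leq\eta\leq\nu$, such that the following holds. For a test function $\phi$ on $\R$ and $\chi\in C(S_0)$, put $X_\eps=\eta_{T_\eps}(\phi\otimes\chi)$.
\begin{itemize}
\item[(a)] If $\phi\geq0$, $\int\phi>0$ and $\chi=1$, then $X_\eps$ does not tend to zero in probability along any sequence $\eps\to0$.
\item[(b)] If $\int\phi=0$ and, almost surely, the pairs with equal slopes are $\nu\otimes\nu$-null, then $X_\eps\to0$ in probability as $\eps\to0$.
\end{itemize}
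\end{lemma}

\begin{proof}
Let $\eta$ be the restriction of $\nu$ to the set of $(p,\xi)\in\R\times S_0$ with $\nu([p-1,p+1]\times S_0)\leq K$. We take $S_0$ and $K$ so large that $\eta$ is not almost surely zero. Its law is shift-invariant, and $\eta(J\times S_0)\leq K$ for every interval $J$ of length one.

The measure $\E\eta$ is shift-invariant, hence shear-invariant. So in case (a), $\E X_\eps$ is a positive number independent of $\eps$. In the variables $p'$, $q=p-p'$, $\xi$, $\xi'$, the measure $\E[\eta\otimes\eta]$ has the form $dp'\otimes C(dq,d\xi,d\xi')$, with
\begin{equation}\label{C}
C(J\times S_0\times S_0)\leq2K^2
\end{equation}
for intervals $J$ of length one. Put $h(q)=\int\phi(p+q)\phi(p)\,dp$ and $\delta=s(\xi)-s(\xi')$, and note that $\delta$ is bounded. Then
$$
\E X_\eps^2=\int k_\eps(q,\delta)\,\chi(\xi)\chi(\xi')\,dC ,\qquad
k_\eps(q,\delta)=\int_0^\infty h(q+t\delta)\,w_\eps(t)\,dt .
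$$
Choose $r\geq1$ so that $h$ is supported in $[-r,r]$, and suppose that $|q|\geq2r$. If $\delta=0$, then $k_\eps=0$. Otherwise the integrand vanishes outside an interval of length $2r/|\delta|$ on which $t\geq|q|/(2|\delta|)$. Hence
$$
|k_\eps(q,\delta)|\leq c\,\eps\,|q|^{-1-\eps},
$$
with $c$ independent of $\eps$, $q$ and $\delta$. Also $|k_\eps|\leq\sup|h|$ everywhere. By~\eqref{C}, $\E X_\eps^2$ is bounded uniformly in $\eps$. The $X_\eps$ are thus uniformly integrable, and (a) follows.

If $\int\phi=0$, then $h$ has a primitive supported in $[-r,r]$. An integration by parts in $t$ improves the bound for $|q|\geq2r$ to $|k_\eps|\leq c\,\eps\,q^{-2}$, so this range contributes $O(\eps)$. For $|q|<2r$ and $\delta\neq0$ we have $k_\eps\to0$, because $T_\eps\to\infty$ in probability. In case (b) the set $\delta=0$ is $C$-null, so dominated convergence gives $\E X_\eps^2\to0$.
\end{proof}

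\subsection{Invariance}

\begin{proof}[Proof of Proposition~\ref{random-hyperplanes}(1)]
Treating the positive and negative parts of $\mu^c$ separately, we may assume that $\mu=\mu^c\geq0$. The infimum $\mu^0$ of the rational shifts of $\mu$ is the largest shift-invariant measure below $\mu$. Since shifts commute with all translations, $\nu=\mu-\mu^0$ is stationary. No nonzero positive shift-invariant measure lies below $\nu$, and by our choice of basis the pairs with equal slopes are $\nu\otimes\nu$-null.

Suppose that $\nu$ is not almost surely zero, and take $\eta$ from Lemma~\ref{logarithmic}. We have $\eta_{T_\eps}\leq\nu_{T_\eps}$, and $\nu_{T_\eps}$ has the law of $\nu$. The pairs $(\nu_{T_\eps},\eta_{T_\eps})$ are therefore tight in the vague topology. Let $(\nu^*,\eta^*)$ be a limit in law along a sequence $\eps\to0$. Then $\nu^*$ has the law of $\nu$, and $0\leq\eta^*\leq\nu^*$. By (b), applied to countably many $\phi$ and $\chi$, the measure $\eta^*$ is almost surely shift-invariant. So it is zero, which contradicts (a). Thus $\mu=\mu^0$ almost surely.
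\end{proof}

\begin{proof}[Proof of Proposition~\ref{random-hyperplanes}(2)]
By (1) we may subtract $\mu^c$ and assume that $\mu=\sum_\xi\mu^\xi$. Almost surely, the directions in this sum have distinct slopes. Fix a test function $\rho$ on $\R^n$, and let $u_\xi(p)$ be the value of $\rho*(\mu^\xi)^\flat$ on the hyperplane $(p,\xi)$. It suffices to show that, almost surely, all the $u_\xi$ are constant; we can then let $\rho$ run through a sequence of mollifiers.

Since $\rho*\mu^\flat$ is constant,
\begin{equation}\label{relation}
\sum_\zeta u_\zeta'(x_2-s(\zeta)x_1)=0 \qquad\text{for all } x_1,x_2 .
\end{equation}
The series converges normally on compact sets, because $|\mu|^\flat$ is locally finite. For the same reason, the functions $U_\zeta(p)=\sup_{|p'-p|\leq1}(|u_\zeta(p')|+|u'_\zeta(p')|)$ have a locally bounded sum. For $t>0$ and a direction $\xi$ charged by $\mu$, put
$$
b_t[\mu](p,\xi)=\sum_{\zeta\neq\xi}\min\Big(1,\frac1{t\,|s(\xi)-s(\zeta)|}\Big)\,U_\zeta(p).
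$$
This decreases to zero as $t\to\infty$.

Average~\eqref{relation} over the segment $x_2=p+s(\xi)x_1$, $0\leq x_1\leq t$. The term $\zeta=\xi$ gives $u_\xi'(p)$. Any other term gives $(u_\zeta(p+t\delta)-u_\zeta(p))/(t\delta)$, where $\delta=s(\xi)-s(\zeta)$. In absolute value this is at most $U_\zeta(p)$ if $t|\delta|\leq1$, and at most $(U_\zeta(p)+U_\zeta(p+t\delta))/(t|\delta|)$ otherwise. Passing from $\mu$ to $\mu_t$ replaces $u_\zeta(p)$ by $u_\zeta(p-ts(\zeta))$. Hence
\begin{equation}\label{endpoints}
|u_\xi'(p)|\leq b_t[\mu](p,\xi)+b_t[\mu_t](p+ts(\xi),\xi).
\end{equation}

Let $\nu=\sum_\xi|u'_\xi(p)|\,dp\otimes\delta_\xi$, where $\delta_\xi$ is the point mass at $\xi$. Let $\nu^{(t)}[\mu]$ be the restriction of $\nu$ to the set where $b_t[\mu](p,\xi)\geq|u_\xi'(p)|/2$. Then $\nu^{(t)}[\mu]$ decreases to zero as $t\to\infty$, and~\eqref{endpoints} implies
$$
\big(\nu-\nu^{(t)}[\mu]\big)_t\leq\nu^{(t)}[\mu_t].
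$$
If $\nu$ is not almost surely zero, the same holds for $\nu-\nu^{(t_0)}[\mu]$ with $t_0$ large. Apply Lemma~\ref{logarithmic} to this last measure. The resulting $\eta$ satisfies $\eta_t\leq\nu^{(t)}[\mu_t]$ for $t\geq t_0$. By stationarity, the right side has the law of $\nu^{(t)}[\mu]$. So $\eta_t(\phi\otimes1)\to0$ in probability as $t\to\infty$, and hence $\eta_{T_\eps}(\phi\otimes1)\to0$ in probability as $\eps\to0$. This contradicts (a). Therefore $\nu=0$ almost surely.
\end{proof}

\section{Main theorem and applications}\label{applications}

To bring hyperplanes into the stationary problem we use the following result from~\cite{Alberti}.

\begin{theorem}[Alberti]\label{rank-one}
Let $u:\R^n\to\R^m$ be locally of bounded variation. The density of $Du$ with respect to $|Du|$ has rank one almost everywhere with respect to the singular part of $|Du|$.
\end{theorem}

\begin{lemma}\label{decomposition}
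The Hessian measure of a projective premetric splits as $H=H^a+H^s$, where:
\begin{enumerate}
\item $H^a=H^a_v(dx)\,dv\geq0$, and for almost every $v$ the measure $H^a_v$ is preserved by the translations in $\R v$;
\item there is a positive Radon measure $\mu$ on $\Graff\times\R^n$, carried by the pairs $(Y,v)$ with $v$ parallel to $Y$, such that
\begin{equation}\label{singular}
H^s(\phi\otimes\psi)=\int\xi\xi^T\Big(\int_Y\phi\Big)\psi(v)\,\mu(dY,dv),
\end{equation}
where $\xi$ is a unit normal of $Y$.
\end{enumerate}
These objects depend measurably on $d$, and their construction commutes with translations.
\end{lemma}

\begin{proof}
Take a partition of unity $(\phi_j)$ on $\R^n$ consisting of test functions, and set $c_j=2^{-j}/(1+\max_{|v|\leq1}|F_{\phi_j}(v)|)$. The function $\gamma=\sum c_j\phi_j$ is positive, and $H(\gamma\otimes\cdot)$ is the Hessian of the finite convex function $\sum c_jF_{\phi_j}$. Let $\lambda$ be the trace of this Hessian, and disintegrate $H=H_v(dx)\,\lambda(dv)$ with $H_v\geq0$. The Lebesgue decomposition $\lambda=\lambda^a+\lambda^s$ defines $H^a$ and $H^s$.

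Testing against countably many functions of $x$, we see that $H_v$ satisfies (a) and (b) of Lemma~\ref{Hessian} for $\lambda$-almost every $v$. By (b), if $H_vw=0$ for a vector $w$, then $H_v$ is preserved by the translations in $\R w$. Taking $w=v$ proves (1).

Apply Theorem~\ref{rank-one} to the gradient of $\sum c_jF_{\phi_j}$. It shows that for $\lambda^s$-almost every $v$ we have $H_v(\gamma)=\xi\xi^T$ for a unit vector $\xi=\xi(v)$. As $\gamma>0$ and $H_v\geq0$, this forces $H_vw=0$ for all $w\in\xi^\perp$. Hence $H_v=\xi\xi^T\,\xi^*a_v$ for a nonzero positive measure $a_v$ on $\R$, and $\xi\cdot v=0$ by (a). Regard $a_v$ as a measure on the hyperplanes $\xi\cdot x=t$, and put $\mu=a_v(dY)\,\lambda^s(dv)$. This gives~\eqref{singular}, and $\mu$ is locally finite because $H$ is.

Another choice of the positive weight $\gamma$ replaces $\lambda$ by an equivalent measure, and it leaves $H^a$ and $\mu$ unchanged. So the construction commutes with translations. It is measurable because all the densities involved are limits of ratios of measures of balls.
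\end{proof}

We can now prove the stationary classification, which we restate in the language of Section~\ref{Busemann-type}.

\begin{maintheorem}{II}
A stationary random projective premetric is almost surely of Busemann type.
\end{maintheorem}

\begin{proof}
{\sl Step 1: $H^a$ is almost surely invariant.} We use an argument of Pugh and Shub~\cite{PS}. Let $\mathbb P$ be the law of $d$. Translations act on the separable space $L^2(\mathbb P)$ by a strongly continuous unitary representation. By Fubini's theorem, for almost every $v$ the spectral measures of a countable dense set of vectors all vanish on $v^\perp\setminus\{0\}$. For such $v$, every vector fixed by the translations in $\R v$ is fixed by all translations.

Define $H^a_v$ as the vague limit of $H(\cdot\times D)/|D|$ as the ball $D$ centered at $v$ shrinks, and as zero if there is no limit. This version commutes with translations for each $v$. By Lemma~\ref{decomposition}(1) and Fubini's theorem, for almost every $v$ the random variables $\arctan H^a_v(\phi)_{ij}$ are fixed by $\R v$, and hence by $\R^n$. Using countably many $\phi$ and rational translations, we find that for almost every $v$ the measure $H^a_v$ is almost surely invariant. Fubini's theorem now gives the claim.

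\smallskip
{\sl Step 2: only countably many directions matter.} Write the measure of Lemma~\ref{decomposition}(2) as $\mu=\mu^c+\sum_{\xi\in\Xi}\mu^\xi$, where $\Xi$ lists the normal directions that $\mu$ charges. For a test function $\psi$, the measure $\mu(\cdot\otimes\psi)$ on $\Graff$ is stationary, and its part that charges no direction is $\mu^c(\cdot\otimes\psi)$. Applying Proposition~\ref{random-hyperplanes}(1) to countably many $\psi$, we see that $\mu^c$ is almost surely invariant.

Let $H^c$ and $H^\xi$ be the contributions of $\mu^c$ and $\mu^\xi$ to~\eqref{singular}, and put $H^0=H^a+H^c$. Then $H=H^0+\sum_\xi H^\xi$, all terms are positive semidefinite, and $H^0$ is almost surely invariant.

\smallskip
{\sl Step 3: the shape of $H^\xi$.} For a test function $\psi$ and indices $i,j,k$, consider the stationary signed measure
$$
\theta(dY)=\int_{\R^n}\xi_j\,\big(\xi_i\,\partial_k\psi(v)-\xi_k\,\partial_i\psi(v)\big)\,\mu(dY,dv)
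$$
on $\Graff$. By~\eqref{singular} and Lemma~\ref{Hessian}(c),
\begin{align*}
\theta^\flat(\phi)&=H^s_{ij}(\phi\otimes\partial_k\psi)-H^s_{kj}(\phi\otimes\partial_i\psi)\\
&=H^a_{kj}(\phi\otimes\partial_i\psi)-H^a_{ij}(\phi\otimes\partial_k\psi).
\end{align*}
By Step~1 and Proposition~\ref{random-hyperplanes}(2), $\theta$ is almost surely invariant. Approximating from a countable family, we may assume this for all $\psi$ at once. Each restriction $\theta^\xi$ is then invariant too.

Regard $\mu^\xi$ as a measure on $\R\times\xi^\perp$, with $t\in\R$ standing for the hyperplane $\xi\cdot x=t$. Some $\xi_j$ is nonzero, and the vectors $\xi_ie_k-\xi_ke_i$ span $\xi^\perp$. So we have shown that $\mu^\xi(\alpha\otimes\partial_w\psi)=0$ whenever $w\in\xi^\perp$ and $\alpha$ is a test function on $\R$ of integral zero. A test function on $\xi^\perp$ of integral zero is a finite sum of such derivatives $\partial_w\psi$. Hence, if $\alpha_0$ and $\psi_0$ are fixed test functions of integral one on $\R$ and $\xi^\perp$,
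$$
\mu^\xi\Big(\big(\alpha-\alpha_0\textstyle\int\alpha\big)\otimes\big(\psi-\psi_0\int\psi\,d\sigma_\xi\big)\Big)=0
\qquad\text{for all }\alpha,\psi .
$$
Expanding, we get $\mu^\xi=dt\otimes b_\xi+2\,a_\xi\otimes\sigma_\xi$ for signed Radon measures $a_\xi$ and $b_\xi$. Therefore
$$
H^\xi=dx\otimes(\xi\xi^Tb_\xi)+2\,\xi\xi^T(\xi^*a_\xi)\otimes\sigma_\xi ,
$$
and Proposition~\ref{recognition} finishes the proof.
\end{proof}

The directions cannot be restricted to a fixed countable set. For example, take a stationary isotropic Poisson process of hyperplanes $\xi\cdot x=t_\xi$, and a nonconstant, smooth, odd, nondecreasing function $g$ whose derivative has compact support. With $g_\xi(t)=g(t-t_\xi)$, $N(v)=|v|$ and $f=0$, formula~\eqref{formula} defines a stationary projective metric whose law is also invariant under rotations.

\begin{proof}[Proof of Theorem~\ref{rigidity}]
By Theorems~\ref{periodic} and~\ref{stationary} we may assume that $d$ is of Busemann type. For $\phi\geq0$, the convex function $F_\phi(v)=\int\phi(x)F(x,v)\,dx$ is differentiable away from the origin, by dominated convergence. If a sum of two convex functions is differentiable at a point, so is each summand. Applying this to~\eqref{F-ridge} at a nonzero point of $\xi^\perp$, we get $\xi^*a_\xi(\phi)=0$. Thus all ridges vanish.

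Now $N(v)+N(-v)=d(0,v)+d(v,0)>0$ for $v\neq0$, so $N$ is the support function of a convex body with nonempty interior. It becomes a norm after a linear function is moved from $N$ to $f$.
\end{proof}

Theorem~\ref{stationary} also has consequences for individual aperiodic metrics. Suppose that $\nabla_vF$ is bounded and uniformly continuous on $\R^n\times S^{n-1}$. The closure of its translates under locally uniform convergence is a compact set, called the {\sl hull}. We say that $F$ is {\sl uniformly recurrent} if, in addition, every translation orbit in the hull is dense. This holds, for instance, when $x\mapsto\nabla_vF(x,\cdot)$ is almost periodic as a map into $C(S^{n-1},\R^n)$.

\begin{corollary}\label{recurrent}
A projective metric derived from a uniformly recurrent Finsler metric is trivial.
\end{corollary}

\begin{proof}
Each element of the hull is $\nabla_vF'$ for a locally uniform limit $F'$ of translates of $F$. Integrating $F'$ along segments gives a projective premetric. By the Markov--Kakutani theorem the hull carries a translation-invariant probability measure. Theorem~\ref{stationary} and the first paragraph of the preceding proof then show that some $F'$ has an invariant Hessian measure. This property passes to limits of translates, and hence to $F$. Proposition~\ref{recognition} with $\Xi$ empty gives $d(x,y)=N(y-x)+f(y)-f(x)$, and $N$ is made into a norm as before.
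\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The number $|g_k(tk\cdot v)-g_k(0)|$ differs from $tc_k|k\cdot v|$ by at most $c_k$. So the stable norm of~\eqref{periodic-formula} is
$$
\|v\|=N(v)+\sum_{k\in\mathcal K}c_k|k\cdot v| .
$$
If the metric is nontrivial, some $c_k$ is positive, and $\|v\|-c_k|k\cdot v|$ is convex.

Conversely, suppose that $N(v)=\|v\|-c|k\cdot v|$ is convex. Decreasing $c>0$, we may assume that $N$ is a norm. Take $f=0$ and the single reduced ridge given by $g_k(t)=c\,(t+\frac1{2\pi}\sin2\pi t)$. The resulting metric has stable norm $\|\cdot\|$, and it is nontrivial by Lemma~\ref{uniqueness}.
\end{proof}

\section{Questions and remarks}

\subsection{The role of recurrence}
Bounded geometry alone does not give rigidity. The sum of the Euclidean metric and the spherical metric in a gnomonic chart,
$$
F(x,v)=|v|+\frac{\sqrt{(1+|x|^2)|v|^2-(x\cdot v)^2}}{1+|x|^2},
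$$
is smooth, projective and nontrivial, although $\nabla_vF$ is bounded and uniformly continuous on $\R^n\times S^{n-1}$. For almost periodic metrics that are merely continuous, Theorem~\ref{stationary} describes almost every limit of translates, but it does not describe every one.

\begin{question}
Let $d$ be a projective metric such that $x\mapsto d(x,x+v)$ is almost periodic, uniformly for $|v|\leq1$. Must $d$ itself be of Busemann type?
\end{question}

\subsection{Discontinuous metrics}
Continuity is part of the definition of a projective metric. However, formula~\eqref{periodic-formula} still satisfies the triangle inequality and is additive along segments when the $g_k$ have jumps.

\begin{question}
Does Theorem~\ref{periodic} remain true if continuity is dropped for $d$, $f$ and the $g_k$?
\end{question}

\end{document}
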